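\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Uniform RC-positivity and very free curves]{Uniform RC-positivity and very free rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give an elementary proof of Yang's theorem that uniform
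RC-positivity of the tangent bundle forces a compact K\"ahler manifold to be
projective and rationally connected. We obtain a very free rational curve, with
an explicit degree bound, by applying the maximum principle to a determinant of
jet polynomials. The proof uses neither bend-and-break, the duality theorem of
Boucksom--Demailly--P\u aun--Peternell, the MRC fibration, nor the theorem of
Graber--Harris--Starr. We also include a short proof of Yang's converse for the
tautological line bundle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, manifolds are connected and of positive dimension. A projective
manifold $X$ is \emph{rationally connected} when every pair of its points lies on
a rational curve. A morphism $f:\P^1\to X$ is \emph{very free} when $f^*T_X$ is a
sum of line bundles of positive degree. X.~Yang \cite{Yang18,Yang20} found that
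rational connectedness is a consequence of the following curvature condition.

\begin{definition}
Let $(\mathscr E,h)$ be a Hermitian holomorphic vector bundle on $X$. For
$u\in T_xX$, regard the Chern curvature $R(u,\bar u)$ as a Hermitian endomorphism
of $\mathscr E_x$. We say that $(\mathscr E,h)$ is \emph{uniformly RC-positive}
(resp.\ \emph{uniformly RC-semi-positive}) on a subset of $X$ if, at each point
$x$ of that subset, $R(u,\bar u)$ is positive definite (resp.\ semi-definite) for
some nonzero $u\in T_xX$.
\end{definition}

Our purpose is to give a direct proof of the main theorem of \cite{Yang20}. As in
that paper, strong pseudoconvexity of an open set is used in the sense that the set
carries a smooth strictly plurisubharmonic function.

\begin{theorem}[Yang]\label{main}
Let $X$ be a compact K\"ahler manifold, and let $S,U\subset X$ be open, with
$\overline S\subset U$ and $U$ strongly pseudoconvex. Assume that a smooth
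Hermitian metric $h$ on $T_X$ is uniformly RC-semi-positive on $X$ and uniformly
RC-positive on $X\setminus S$. Then $T_X$ carries a metric which is uniformly
RC-positive on all of $X$, and $X$ is projective and rationally connected.
\end{theorem}

The new metric and the projectivity take a few lines each. The difficulty is to
find the rational curves. The proof in \cite{Yang20} does this through the
criterion of Campana--Demailly--Peternell \cite{CDP15}, which rests on four
results: the theorem of Miyaoka--Mori \cite{MM86}, the duality between
pseudo-effective divisors and movable curves \cite{BDPP13}, the MRC fibration
\cite{Cam92,KMM92}, and the theorem of Graber--Harris--Starr \cite{GHS03}. To our
knowledge, the extensions to other curvature conditions in \cite{LZZ21,ZZ25,Wu26}
also take their rational curves from this circle of results.

Several constructions of rational curves in characteristic zero have appeared
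recently. Du--Guo--Xie \cite{DGX26} treat Fano manifolds, including their rational
connectedness, by deforming holomorphic discs. Li--Sun--Wang--Zhou \cite{LSWZ26}
prove uniruledness by disc functionals when $K_X$ is not pseudo-effective. The work
closest to ours is that of Guo--Xie \cite{GX26}, who use jets to find a rational
curve through each point of a given $K_X$-negative curve.

In Theorem \ref{main} no curve is given, and uniruledness is not enough. We pass
from the curvature to a very free curve in one step. On a submanifold of $\P^N$ we
measure tangent vectors by $|u|^2=R^{\sO(1)}(u,\bar u)$, the Fubini--Study
curvature, and we put $H_k=1+\frac12+\dots+\frac1k$.

\begin{theorem}\label{effective}
Let $X\subset\P^N$ be a manifold of dimension $n$ cut out by homogeneous
polynomials of degree at most $\delta$, where $\delta\geq2$ is an integer. Let $h$
be a Hermitian metric on $T_X$ and let $\kappa>0$. Assume that at each point of $X$
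there is a unit vector $u$ with $R(u,\bar u)\geq\kappa\,\mathrm{Id}$. If $e$ is a
positive integer such that
\begin{equation}\label{choice}
\kappa H_{\delta e}>(n+1)\delta,
\end{equation}
then there is a very free morphism $f:\P^1\to X$ with $\deg f^*\sO(1)\leq e$.
\end{theorem}

The proof of Theorem \ref{effective} needs only the Bochner formula, the splitting
of vector bundles on $\P^1$, and basic algebraic geometry such as Hilbert's basis
theorem and Nullstellensatz. To deduce Theorem \ref{main} we quote two classical
facts.
\begin{enumerate}
\item[(K)] A compact K\"ahler manifold with no nonzero holomorphic $2$-form is
projective \cite{Kod54}.
\item[(V)] A complex projective manifold is rationally connected if and only if it
admits a very free morphism from $\P^1$ (\cite{KMM92}, \cite[IV.3.7, IV.3.9]{Kol96}).
\end{enumerate}

Here is the idea. We choose a basis of the polynomial functions on $k$-jets of
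curves in the cone over $X$, using the ambient Taylor coefficients of order greater
than $e$ as often as possible. These coefficients vanish simultaneously only on
jets of rational curves. If no such curve is very free, then the basis can
essentially dispense with one local jet coordinate for each order $j\leq k$. In
the curvature of the determinant of the basis, this gains at least $\kappa/j$ for
each $j$, while the ambient coefficients cost at most $(n+1)\delta$ in total. The
maximum principle says that the gain cannot exceed the cost.

Jets on the affine cone, their truncation to polynomial curves, and the use of the
divergence of $H_k$ to produce rational curves are due to Guo--Xie \cite{GX26}. The
filtration of jet polynomials goes back to Green--Griffiths \cite{GG80}, and $H_k$
occurs in Demailly's computation of their curvature \cite{Dem11}. Extremal monomial
bases are familiar from the theory of Hilbert points \cite{BM88}. What we add is to
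apply the maximum principle to their determinant (Proposition \ref{determinant}),
and to detect very free curves in their exponents (Lemma \ref{sparse}).

For completeness we also prove the second main result of \cite{Yang20}. Let
$\P(T_X)$ be the bundle of lines in $T_X$, and let $\sO_{T_X^*}(-1)$ be its
tautological line subbundle.

\begin{theorem}[Yang]\label{converse}
For every rationally connected projective manifold $X$, the line bundle
$\sO_{T_X^*}(-1)$ has a uniformly RC-positive metric.
\end{theorem}

Qing--Sun--Zhou \cite{QSZ26} have since shown that $T_X$ itself has such a metric.
Our proof of Theorem \ref{converse} is an adaptation of their averaging argument.

Section \ref{s2} contains the maximum principle and the conformal perturbation.
Section \ref{s3} studies jets at a single point. Theorems \ref{effective} and
\ref{main} are proved in Section \ref{s4}, and Theorem \ref{converse} in
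Section \ref{s5}.

\section{Uniformly RC-positive metrics and the maximum principle}\label{s2}

Both arguments in this section are those of \cite{Yang20}.

\begin{lemma}\label{bochner}
Let $s$ be a holomorphic section of a Hermitian holomorphic vector bundle. If $|s|$
attains its maximum at $x$, then $\la R(u,\bar u)s,s\ra\geq0$ for all $u\in T_xX$.
\end{lemma}

\begin{proof}
At $x$ we have
$0\geq(\p\bp|s|^2)(u,\bar u)=|\nabla_us|^2-\la R(u,\bar u)s,s\ra$.
\end{proof}

\begin{lemma}\label{perturb}
Under the hypotheses of Theorem \ref{main}, $T_X$ has a uniformly RC-positive
metric and $X$ is projective.
\end{lemma}

\begin{proof}
Fix a metric on $X$ with which to measure $u$. The function
\begin{equation}\label{least}
x\longmapsto\max_{u\in T_xX,\ |u|=1}\big(\text{least eigenvalue of }R(u,\bar u)\big)
\end{equation}
is continuous and nonnegative, and it has a positive lower bound on the compact set
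$X\setminus S$. Cutting off a strictly plurisubharmonic function on $U$, we get
$\varphi\in C^\infty(X,\R)$ which is strictly plurisubharmonic on $S$. Replacing
$h$ by $\exp(-\varepsilon\varphi)h$ adds
$\varepsilon(\p\bp\varphi)(u,\bar u)\,\mathrm{Id}$ to $R(u,\bar u)$. For small
$\varepsilon>0$, this makes \eqref{least} positive on $S$ and keeps it positive on
$X\setminus S$.

If $R(u,\bar u)$ is positive definite on $T_X$, it is negative definite on
$\Lambda^2T_X^*$. Hence every holomorphic $2$-form vanishes by Lemma \ref{bochner},
and $X$ is projective by (K).
\end{proof}

\section{Jets of curves and standard monomials}\label{s3}

Let $X\subset\P^N$ and $\delta$ be as in Theorem \ref{effective}. Fix $e\geq1$ and
put $k=\delta e$. By a \emph{chart} we mean local holomorphic coordinates
$z=(z_1,\dots,z_n)$ on $X$, together with a holomorphic lift
$\sigma(z)\in\C^{N+1}\setminus\{0\}$ of the inclusion $X\subset\P^N$. Thus $\sigma$
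is a local frame of $\sO(-1)$. Put
\[
a_i(t)=\sum_{j=1}^ka_{ij}t^j\quad(1\leq i\leq n),\qquad b(t)=\sum_{j=1}^kb_jt^j.
\]
For a point $x$ of the chart, the $(n+1)k$ variables $a_{ij},b_j$ parametrize the
$k$-jets at $\sigma(z(x))$ of curves in the affine cone over $X$, by means of
\begin{equation}\label{jet}
\gamma(t)=(1+b(t))\,\sigma\big(z(x)+a(t)\big)=\sigma(z(x))+\sum_{j\geq1}y_jt^j.
\end{equation}
Give $a_{ij}$ and $b_j$ the \emph{weight} $j$. The components $y_{\nu j}$
$(0\leq\nu\leq N)$ of $y_j$ are polynomials in $(a,b)$, homogeneous of weight $j$,
whose coefficients are holomorphic in $x$. Set
\[
Z_x=\{(a,b):\ y_j=0\ \text{ for }e<j\leq k\}.
\]

\begin{lemma}\label{dimension}
Assume that $X$ has no very free curve of degree at most $e$, and let
$1\leq j\leq k$. Given any $(n-1)j+1$ of the variables $a_{il}$ with $l\leq j$,
some nonzero polynomial in these variables vanishes on $Z_x$.
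\end{lemma}

\begin{proof}
For $(a,b)\in Z_x$, the polynomial $q(t)=\sigma(z(x))+\sum_{l\leq e}y_lt^l$ agrees
with $\gamma(t)$ modulo $t^{k+1}$. If $F$ is one of the equations of $X$, then
$F(q(t))$ is divisible by $t^{k+1}$ and has degree at most $\delta e=k$, so it is
zero. Hence $q$ defines a possibly constant morphism $f:\P^1\to X$ of degree at
most $e$, with
\[
f(0)=x,\qquad z(f(t))\equiv z(x)+a(t)\pmod{t^{k+1}}.
\]

Let $Z$ be an irreducible component of $Z_x$. After cancelling the common factor of
the components of $q$ over the function field of $Z$, these maps form a morphism
$\P^1\times Z^\circ\to X$, where $Z^\circ\subset Z$ is smooth, Zariski open and
dense. Its derivative along a tangent vector $(\dot a,\dot b)$ of $Z^\circ$ is a
section of $f^*T_X$ which vanishes at $0$ and has $k$-jet
$\sum_i\dot a_i(t)\,\p/\p z_i$.

Since $f$ is not very free, $f^*T_X$ has a line bundle summand of degree at most
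$0$. All sections vanishing at $0$ therefore lie in a complementary summand, of
rank $n-1$, and their $j$-jets at $0$ span a space of dimension at most $(n-1)j$.
So the projection $(a,b)\mapsto(a_{il})_{l\leq j}$ has rank at most $(n-1)j$ on
$Z^\circ$. This holds for each component $Z$, so the image of $Z_x$ has dimension
at most $(n-1)j$, and the lemma follows.
\end{proof}

Introduce further variables $Y_{\nu j}$ of weight $j$, for $0\leq\nu\leq N$ and
$e<j\leq k$, and consider the weight-preserving surjection of $\C[a,b]$-algebras
\[
\pi_x:\C[a,b,Y]\longrightarrow\C[a,b],\qquad Y_{\nu j}\longmapsto y_{\nu j}.
\]
For a monomial $m$, let $w(m)$ be its weight, and let $\deg_Ym$ and $\deg_am$ be its
total degrees in the $Y_{\nu j}$ and in the $a_{ij}$. Given $\mu\in\R^n$, which will
later be a list of curvature eigenvalues, put
\[
v(m)=(\deg_Ym,\ \deg_am),\qquad
\lambda(m)=\deg_Ym+\sum_{i,j}\mu_i\deg_{a_{ij}}m.
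\]
Tuples of numbers are always compared lexicographically. We order the monomials by
$(v,\lambda)$, and break ties by comparing exponent vectors. This total order
$\succ$ is preserved by multiplication.

\begin{definition}
A monomial $m$ is \emph{standard} if $\pi_x(m)$ is not a linear combination of the
$\pi_x(m')$ with $m'\succ m$ and $w(m')=w(m)$. For an integer $M\geq1$, a set of
monomials is an \emph{$M$-basis at $x$} if their images under $\pi_x$ form a basis
of the polynomials of weight at most $M$ in $\C[a,b]$.
\end{definition}

Each weight contains finitely many monomials. Going through them in decreasing
order, we see that the standard ones give a basis of that weight space of
$\C[a,b]$. Thus we have two $M$-bases at $x$,
\[
\Delta=\{m\text{ standard}:w(m)\leq M\},\qquad
\Delta_0=\{m:\deg_Ym=0,\ w(m)\leq M\},
\]
and they have the same number of elements in each weight. A multiple of a
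non-standard monomial is non-standard, as one sees by multiplying the relation. In
particular, $\Delta$ contains all divisors of its elements.

\begin{lemma}\label{greedy}
Among the $M$-bases at $x$, the set $\Delta$ maximizes $\sum_m(v(m),\lambda(m))$.
\end{lemma}

\begin{proof}
For any monomial $m_0$, the images of the elements $m\succeq m_0$ of $\Delta$ span
the images of all monomials $m\succeq m_0$ of weight at most $M$. So no $M$-basis has
more elements $\succeq m_0$ than $\Delta$ has. Consequently the $l$-th largest
element of $\Delta$ is $\succeq$ the $l$-th largest element of any $M$-basis. Now
sum over $l$.
\end{proof}

\begin{lemma}\label{sparse}
Assume that $X$ has no very free curve of degree at most $e$. There is an integer
$d\geq1$, independent of the chart, of $x$ and of $\mu$, such that every standard
monomial $m$ satisfies
\[
\sum_{(i,j):\ \deg_{a_{ij}}m<d}\frac1j\ \geq\ H_k.
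\]
\end{lemma}

\begin{proof}
The non-standard monomials span a monomial ideal $I$, whose dimension in each weight
does not depend on the chart, $x$ or $\mu$. Only finitely many monomial ideals have
these dimensions (cf.\ \cite{Mac01}). Otherwise a diagonal argument gives a sequence
of distinct such ideals $I_l$ which is eventually constant in each weight. The limit
$J$ is a monomial ideal with the same dimensions. It is finitely generated, so
$J\subset I_l$ and hence $J=I_l$ for all large $l$, a contradiction. Let $d$ bound
the exponents in the minimal monomial generators of these finitely many ideals.

Fix $j\leq k$ and a set $A$ of $(n-1)j+1$ variables $a_{il}$ with $l\leq j$. By
Lemma \ref{dimension} and the Nullstellensatz, some nonzero $Q\in\C[A]$ can be
written as $\sum_{\nu,\,e<l\leq k}y_{\nu l}G_{\nu l}$ with $G_{\nu l}\in\C[a,b]$.
Passing to a homogeneous component, we may assume that all terms have the same
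weight. Then $Q-\sum Y_{\nu l}G_{\nu l}$ lies in $\ker\pi_x$, so its smallest
monomial is non-standard. This monomial occurs in $Q$, because $\deg_Y$ is compared
first. Hence $I$ has a minimal generator involving only the variables in $A$, and a
standard monomial $m$ cannot have exponent $\geq d$ in all of them.

It follows that at least $j$ of the $nj$ variables $a_{il}$ with $l\leq j$ have
exponent less than $d$ in $m$. If we list the $a$-variables of exponent less than $d$
by increasing weight, the $j$-th one therefore has weight at most $j$. This holds for
each $j\leq k$, which proves the lemma.
\end{proof}

\section{Very free curves and rational connectedness}\label{s4}

We keep the notation of Section \ref{s3}, and fix a Hermitian metric $h$ on $T_X$.
The next statement requires no positivity.

\begin{proposition}\label{determinant}
For every $M$ there is a point $x\in X$ with the following property. Let
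$u\in T_xX$ be a unit vector, and choose a chart in which the $\p/\p z_i$ are
$h$-orthonormal eigenvectors of $R(u,\bar u)$ at $x$, with eigenvalues $\mu_i$. Then,
for this chart, this point and this $\mu$,
\[
\sum_{m\in\Delta}\lambda(m)\ \geq\ \sum_{m\in\Delta_0}\lambda(m).
\]
\end{proposition}

\begin{proof}
Let $z'=\phi(z)$, $\sigma'=g(z)\sigma$ be a second chart, and write $g_x=g(z(x))$.
In this chart the jet of $g_x\gamma$ has parameters $(a',b')$ given, modulo
$t^{k+1}$, by
\[
a'(t)=\phi\big(z(x)+a(t)\big)-\phi(z(x)),\qquad
1+b'(t)=\frac{g_x\,(1+b(t))}{g\big(z(x)+a(t)\big)},
\]
and $y'_j=g_xy_j$. Put $Y'_{\nu j}=g_xY_{\nu j}$. These substitutions preserve
weights and are holomorphic in $x$. They glue the polynomials of weight at most $M$
in $\C[a,b,Y]$ and in $\C[a,b]$ into holomorphic vector bundles $\mathscr P$ and
$\mathscr B$ on $X$, and the maps $\pi_x$ into a homomorphism
$\pi:\mathscr P\to\mathscr B$. Moreover,
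\[
a'_{ij}=\sum_l\frac{\p z'_i}{\p z_l}(x)\,a_{lj}+(\text{terms with }\deg_a\geq2),
\qquad b'_j=b_j+(\text{terms with }\deg_a\geq1).
\]
Thus, up to monomials with larger $v$, every monomial transforms as if $a_{ij}$ were
$dz_i$, $b_j$ were a scalar, and $Y_{\nu j}$ were $\sigma$. So $v$ defines
decreasing filtrations of $\mathscr P$ and $\mathscr B$ by subbundles, and the graded
bundles are direct sums of tensor products of symmetric powers of $T_X^*$ and of
$\sO(-1)$. We give $\gr\mathscr P$ and $\det\mathscr B=\det\gr\mathscr B$ the metrics
induced by $h$ and the Fubini--Study metric.

Let $r$ be the rank of $\mathscr B$. Let $c$ be the largest of the finitely many
values of $\sum_mv(m)$ on $M$-bases, taken over all points and all charts. For
monomials $m_1,\dots,m_r$ of weight at most $M$, define
\[
\tau(m_1\wedge\dots\wedge m_r)=
\begin{cases}
\pi(m_1)\wedge\dots\wedge\pi(m_r)&\text{if }\sum_lv(m_l)=c,\\
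0&\text{otherwise.}
\end{cases}
\]
By the choice of $c$, the map $\Lambda^r\pi$ kills all wedge products with
$\sum_lv(m_l)>c$, and $\tau$ is the map it induces on the graded piece of index $c$.
Hence $\tau$ is a nonzero global holomorphic section of
$\Hom(\Lambda^r\gr\mathscr P,\det\mathscr B)$.

Let $x$ be a maximum point of $|\tau|$, and take $u$ and the chart as in the
statement. At $x$, the monomials $m$ are orthogonal eigenvectors of
$R^{\gr\mathscr P}(u,\bar u)$, with eigenvalues $-\lambda(m)$, and the curvature of
$\det\mathscr B$ in the direction $u$ is $-\sum_{\Delta_0}\lambda$. So $\tau(x)$ is an
orthogonal sum of curvature eigenvectors, one for each $M$-basis $\Delta'$ at $x$
with $\sum_{\Delta'}v=c$, the eigenvalue being
$\sum_{\Delta'}\lambda-\sum_{\Delta_0}\lambda$. By Lemma \ref{bochner}, this number
is nonnegative for some such $\Delta'$. Since $\sum_\Delta v\leq c$, Lemma
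\ref{greedy} gives $\sum_\Delta v=c$ and
$\sum_\Delta\lambda\geq\sum_{\Delta'}\lambda$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{effective}]
Suppose that there is no very free curve of degree at most $e$, and take $d$ from
Lemma \ref{sparse}. Let $K$ bound the eigenvalues of $R(u,\bar u)$ for all unit
vectors $u$ on $X$. Given $M$, apply Proposition \ref{determinant} with a vector $u$
supplied by the hypothesis, so that $\kappa\leq\mu_i\leq K$.

Write $\la\,\cdot\,\ra$ and $\la\,\cdot\,\ra_0$ for averages over $\Delta$ and
$\Delta_0$, and put $\rho(m)=M-w(m)$. The two sets have the same number of elements
in each weight, so $\rho$ has the same average $\bar\rho$ on both.

Let $\xi$ be one of the variables $a_{ij},b_j$ of weight $j$. On a string of
monomials $m,m\xi,\dots,m\xi^\ell$, the averages of $\deg_\xi$ and of $\rho$ are
\[
\deg_\xi m+\frac\ell2\qquad\text{and}\qquad\rho(m\xi^\ell)+\frac{j\ell}2.
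\]
The set $\Delta_0$ is a disjoint union of strings with $\deg_\xi m=0$ and
$0\leq\rho(m\xi^\ell)<j$. Hence
\begin{equation}\label{full}
\frac{\bar\rho}j-1\leq\la\deg_\xi\ra_0\leq\frac{\bar\rho}j.
\end{equation}
Multiplying the upper bound by $j$ and summing over the $(n+1)k$ variables, we find
$M-\bar\rho\leq(n+1)k\bar\rho$. In particular $\bar\rho\to\infty$ as $M\to\infty$.
Since each $Y_{\nu j}$ has weight greater than $e$, we also get
\begin{equation}\label{cost}
\la\deg_Y\ra\leq\frac{\la w\ra}e=\frac{M-\bar\rho}e\leq(n+1)\delta\bar\rho.
\end{equation}

As $\Delta$ contains the divisors of its elements, its subset $\{\deg_\xi\geq d\}$ is
a disjoint union of strings with $\deg_\xi m=d$ and $\rho(m\xi^\ell)\geq0$.
Therefore $\la\deg_\xi\ra\leq d+\frac1j\la\rho\,\mathbf 1_{\{\deg_\xi\geq d\}}\ra$,
and \eqref{full} yields
\begin{equation}\label{gain}
\la\deg_\xi\ra-\la\deg_\xi\ra_0
\leq d+1-\frac1j\big\la\rho\,\mathbf 1_{\{\deg_\xi<d\}}\big\ra.
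\end{equation}
Take $\xi=a_{ij}$ in \eqref{gain}, multiply by $\mu_i$, and sum over $i$ and $j$. By
Proposition \ref{determinant}, inequality \eqref{cost} and Lemma \ref{sparse},
\[
0\leq\la\lambda\ra-\la\lambda\ra_0
\leq nkK(d+1)+\big((n+1)\delta-\kappa H_k\big)\bar\rho.
\]
The numbers $k$, $K$ and $d$ do not depend on $M$. Letting $M\to\infty$, we
contradict \eqref{choice}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{main}]
Lemma \ref{perturb} provides a uniformly RC-positive metric on $T_X$ and an embedding
$X\subset\P^N$. Let $\kappa>0$ be the minimum of \eqref{least} for this metric, with
$|u|$ the Fubini--Study length. The harmonic series diverges, so \eqref{choice} holds
for large $e$. By Theorem \ref{effective}, $X$ has a very free curve, and by (V) it
is rationally connected.
\end{proof}

\begin{remark}
The inequality of Lemma \ref{bochner} can be summed over several vectors. So the
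proof of Theorem \ref{effective} is unchanged if $R(u,\bar u)$ is replaced by
$\sum_lR(u_l,\bar u_l)$ with $\sum_l|u_l|^2=1$. It thus also gives the rational
connectedness of compact K\"ahler manifolds whose tangent bundle has positive mean
curvature \cite[Corollary 1.5]{Yang18}.
\end{remark}

\section{RC-positive metrics on tautological line bundles}\label{s5}

The form $\Omega$ below is constructed as in \cite[Section 3]{QSZ26}, and the final
conformal change is that of \cite{Yang17}.

\begin{proof}[The proof of Theorem \ref{converse}]
Write $W=\P(T_X)$, $s=\dim W$ and $\mathscr L=\sO_{T_X^*}(-1)$. If $\dim X=1$, then
$\mathscr L=T_{\P^1}$ is positive. Assume $\dim X\geq2$, and use (V) to choose a very
free $f:\P^1\to X$. The bundle $(f^*T_X)(-1)$ is globally generated of rank at least
$2$, so a general section has no zero. This gives a subbundle $\sO(1)\subset f^*T_X$,
that is, a lift $g:\P^1\to W$ of $f$ with $\deg g^*\mathscr L=1$. In the sequence
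\[
0\longrightarrow(f^*T_X)(-1)/\sO\longrightarrow g^*T_W\longrightarrow f^*T_X
\longrightarrow0,
\]
the outer terms are globally generated and have vanishing $H^1$, so the same is true
of $g^*T_W$. The deformations of $g$ are therefore unobstructed, and they give a
holomorphic submersion $G:\P^1\times B\to W$ with $B$ a ball and $G(\cdot,0)=g$
\cite[II.3.5.4]{Kol96}.

Let $\eta\geq0$ be a smooth compactly supported form of top degree and mass $1$ on
$B$. Let $\omega$ be a K\"ahler form on $W$, and let $\theta$ be the first Chern form
of a metric $h_0$ on $\mathscr L$. For small $\varepsilon>0$,
\[
\Omega=G_*(\mathrm{pr}_B^*\eta)+\varepsilon\omega^{s-1}
\]
is a smooth, closed, strictly positive $(s-1,s-1)$-form with
$\int_W\theta\wedge\Omega=1+O(\varepsilon)>0$. The operator
$\varphi\mapsto\sqrt{-1}\p\bp\varphi\wedge\Omega$ is elliptic and self-adjoint, and
its kernel consists of the constants. Its image is thus the space of top-degree forms
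of integral zero, and we can solve
\[
\Big(\theta+\frac{\sqrt{-1}}{2\pi}\p\bp\varphi\Big)\wedge\Omega=C\omega^s
\]
with $\varphi$ real and $C$ a positive constant. The curvature of
$\exp(-\varphi)h_0$ then has a positive eigenvalue at every point of $W$.
\end{proof}

\end{document}
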